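\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\1}{{\bf 1}}
\newcommand{\id}{{\rm id}}
\newcommand{\wt}[1]{{\rm wt}(#1)}
\newcommand\Z{\mathbb{Z}}
\newcommand\Zpos{\Z_{\geq0}}
\newcommand\C{\mathbb{C}}
\newcommand\h{\mathfrak{h}}
\newcommand\T{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\textbf{\Large An elementary proof of the rationality of\\[.5ex]
the vertex operator algebra $V_L^+$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3ex
\noindent
\begin{small}
\textbf{Abstract:}
Let $L$ be a positive definite even lattice of any rank.
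Using only formal calculus, we realize every $\Zpos$-graded weak $V_L^+$-module as a direct summand of the sum of an untwisted and a twisted $V_L$-module.
The rationality of $V_L^+$ follows, with no use of the classification of its modules, of Zhu's algebra, of $C_2$-cofiniteness or of tensor categories.
A separate short argument proves that $V_L^+$ is $C_2$-cofinite.
\end{small}

\section{Introduction}
The $-1$-isometry of a positive definite even lattice $L$ lifts to an involution $\theta$ of the lattice vertex operator algebra $V_L$.
We write $V_L^+$ for the subalgebra of fixed points.
In this paper we give an elementary proof, the same in every rank, that $V_L^+$ is rational and $C_2$-cofinite.

For lattices of rank one, rationality is due to Abe (\cite{A1}, \cite{A2}).
The preprint \cite{A2} passes to higher rank by means of a theorem of \cite{Mi1}, and Dong, Jiang and Lin later treated higher rank in \cite{DJL}.
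These proofs start from the list of irreducible $V_L^+$-modules, found in \cite{DN} and \cite{AD} by computing in Zhu's algebra, and exclude extensions pair by pair.
The $C_2$-cofiniteness was proved in \cite{Y} and \cite{ABD}.

The theorem is now also a special case of general results on orbifolds.
For solvable groups these are due to Miyamoto \cite{Mi2} and Carnahan--Miyamoto \cite{CM}.
For arbitrary finite groups, McRae \cite{Mc} reduced the rationality of the fixed point subalgebra to its $C_2$-cofiniteness, which Riesen \cite{R} has recently established (see also \cite{SY}).
On this route one first proves $C_2$-cofiniteness, in order to apply the logarithmic tensor category theory of \cite{HLZ}.
That theory, with its convergence and associativity theorems for intertwining operators, is then used to induce modules of the subalgebra to twisted modules.

We also induce, but we do so directly.
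Let us explain how.
Call a vector even or odd according to its eigenvalue for $\theta$.
Odd fields do not act on a $V_L^+$-module $M$.
Still, the operator product expansion defines the matrix coefficients on $M$ of a product of an even number of them.
After clearing the poles, these are formal power series $f$ centered at $z_1=\cdots=z_n=1$.
Put $D_i=z_i\partial/\partial z_i$.
Two odd fields moved together form an even field, and this shows that $f$ is a finite sum of eigenvectors for $D_i+D_j$ with integral eigenvalues.
If there are at least three odd fields, which we can arrange by inserting two Heisenberg fields, the identity
\[
2D_1=(D_1+D_2)+(D_1+D_3)-(D_2+D_3)
\]
forces $f$ to be a Laurent polynomial in the $z_i^{1/2}$.
Thus no question of convergence arises.
Expanding at $z_i=0$ produces an untwisted and a twisted $V_L$-module whose sum has $M$ as a direct summand, and $M$ inherits complete reducibility from them.
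Apart from the basic formal calculus, the only inputs are the classical facts on $V_L$ itself collected in Theorem \ref{lattice}.

The closest earlier argument is that of Riesen \cite{R}.
He derives differential equations for the translation of an invariant group of fields in a $C_2$-quotient, and obtains enough equations by inserting auxiliary pairs of fields which contract to the vacuum.
Section \ref{series} uses these two devices with dilations in place of translations and with an arbitrary graded module in place of the $C_2$-quotient.
This is what gives rationality, for which \cite{R} appeals to \cite{Mc}.
Section \ref{cofinite} may be read as a short version of his method for an involution, with an explicit bound.
The way we let $V_L$ act on linear functionals in Section \ref{induced} comes from Li's regular representations (\cite{L2}, \cite{LS}).

Section \ref{prel} fixes the notation and records two standard lemmas, and Section \ref{latticesec} recalls what we need about $V_L$.
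Section \ref{series} proves that the series $f$ are Laurent polynomials.
We construct the induced modules in Section \ref{induced} and deduce rationality in Section \ref{rationality}.
Section \ref{cofinite} treats $C_2$-cofiniteness.

\section{Preliminaries}\label{prel}
We refer to \cite{FLM} and \cite{FHL} for vertex operator algebras and formal calculus.
Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra and $\theta$ an automorphism of order $2$, with eigenspaces $V^\pm$.
Vectors of $V^+$ are \textit{even} and those of $V^-$ are \textit{odd}.
A vector is \textit{pure} if it is homogeneous and either even or odd.
For $a,b\in V$ let $N(a,b)$ be the least \textit{even} integer $N\geq0$ such that $a(n)b=0$ for all $n\geq N$.
By skew symmetry, $N(a,b)=N(b,a)$.
We set $C_n(V)={\rm span}\{a(-n)b\,|\,a,b\in V\}$, and call $V$ \textit{$C_n$-cofinite} if $\dim V/C_n(V)<\infty$.

Consider a vector space $W$ and a linear map
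\[
V\to{\rm Hom}\,(W,W((z^{1/2}))),\qquad a\mapsto Y(a,z)=\sum_{m\in\frac12\Z}a(m)z^{-m-1},
\]
with $Y(\1,z)=\id$.
We call it an \textit{action} of $V$ if for all pure $a,b$ and all $w\in W$, with $N=N(a,b)$,
\begin{gather}
H(z_1,z_2):=(z_1-z_2)^NY(a,z_1)Y(b,z_2)w=(z_1-z_2)^NY(b,z_2)Y(a,z_1)w,\label{loc}\\
H(z_2+y,z_2)=y^NY(Y(a,y)b,z_2)w.\label{ass}
\end{gather}
Powers of $z_2+y$ are expanded in nonnegative powers of $y$.
The substitution makes sense because, by \eqref{loc}, the exponents of both variables in $H$ are bounded below.

Let $\epsilon\in\{0,1\}$.
Put $\rho(a)=0$ for even $a$ and $\rho(a)=\epsilon/2$ for odd $a$.
The next lemma is the familiar description of modules by locality and associativity (cf.\ \cite{DoLM}).

\begin{lemma}\label{axioms}
A weak $\theta^\epsilon$-twisted $V$-module is the same as an action in which $a(m)=0$ for all pure $a$ and $m\notin\rho(a)+\Z$.
\end{lemma}
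\begin{proof}
The twisted Jacobi identity reads
\begin{multline*}
y^{-1}\delta\Big(\frac{z_1-z_2}{y}\Big)Y(a,z_1)Y(b,z_2)w-y^{-1}\delta\Big(\frac{z_2-z_1}{-y}\Big)Y(b,z_2)Y(a,z_1)w\\
=z_2^{-1}\delta\Big(\frac{z_1-y}{z_2}\Big)\Big(\frac{z_1-y}{z_2}\Big)^{-\rho(a)}Y(Y(a,y)b,z_2)w.
\end{multline*}
Applying ${\rm Res}_y\,y^N$ gives \eqref{loc}.
If \eqref{loc} holds, then $y^N$ times the left side equals
\[
z_2^{-1}\delta\Big(\frac{z_1-y}{z_2}\Big)H(z_1,z_2)
=z_2^{-1}\delta\Big(\frac{z_1-y}{z_2}\Big)\Big(\frac{z_1-y}{z_2}\Big)^{-\rho(a)}H(z_2+y,z_2),
\]
so the identity is equivalent to \eqref{ass}.
\end{proof}

The following is also well known for modules.

\begin{lemma}\label{product}
For any action and any pure $a,b$, the vector $a(m)b(n)w$ is a linear combination of the vectors $(a(j)b)(m+n-j)w$ with $j\in\Z$.
\end{lemma}
\begin{proof}
The part of $H$ of total degree $e=N-m-n-2$ is a finite sum $\sum_rH_rz_1^rz_2^{e-r}$.
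Multiplying $H$ by $(z_1-z_2)^{-N}$, expanded in nonnegative powers of $z_2$, shows that $a(m)b(n)w$ lies in the span of the $H_r$.
By \eqref{ass}, we have $\sum_r\binom rkH_r=(a(j)b)(m+n-j)w$ for $k\geq0$ and $j=N-1-k$.
This Vandermonde system can be solved for the $H_r$.
\end{proof}

An action, in particular a weak twisted or untwisted module, is \textit{graded} if $W=\bigoplus_{p\in\frac12\Z}W(p)$, the degrees $p$ which occur are bounded below, and
\[
a(m)W(p)\subset W(p+\wt a-m-1)
\]
for homogeneous $a$.
A graded module is \textit{completely reducible} if it is a direct sum of irreducible graded submodules.
Equivalently, every graded submodule is the image of a projection which preserves degrees and commutes with all modes.
This is the usual criterion for semisimplicity, applied to the ring generated by the modes and the degree operator.

One calls $V$ \textit{rational} if all $\Zpos$-graded weak $V$-modules are completely reducible, and \textit{$\theta$-rational} if all $\frac12\Zpos$-graded weak $\theta$-twisted $V$-modules are.
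Either property extends to graded modules in the above sense, by shifting the degrees and, in the untwisted case, separating the two cosets of $\Z$.

\section{Vertex operator algebras $V_L$ and $V_L^+$}\label{latticesec}
Let $L$ be a positive definite even lattice and $\h=\C\otimes_\Z L$.
We assume $L\neq0$, since otherwise $V_L^+=\C$.
The vertex operator algebra $V_L$ of \cite{FLM} is generated by the vectors $X(-1)\1$ $(X\in\h)$ of weight $1$ and $e^\alpha$ $(\alpha\in L)$ of weight $(\alpha,\alpha)/2$.
The lowest term of $Y(e^\alpha,y)e^\beta$ is $\pm y^{(\alpha,\beta)}e^{\alpha+\beta}$.
The involution $\theta$ sends $X(-1)\1$ to $-X(-1)\1$ and $e^\alpha$ to $\pm e^{-\alpha}$.
Taking $h=X(-1)\1$ with $(X,X)=1$, we see that $V=V_L$ has the following property:
\begin{equation}\label{hyp}
\text{there is an odd vector $h\in V_1$ such that $h(1)h=\1$.}
\end{equation}
Note that $N(h,h)=2$.

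\begin{theorem}\label{lattice}
{\rm (1) (\cite{D1}, \cite{DLM})} $V_L$ is rational.

{\rm (2) (\cite{D2})} $V_L$ is $\theta$-rational.

{\rm (3) (\cite{DLM}, \cite{L1}; see also \cite{GN})} $V_L$ is $C_n$-cofinite for every $n\geq2$.
\end{theorem}

Part (2) is sometimes stated with assumptions on $L(0)$, as in \cite{BK}.
We recall the standard argument, which needs none.

\begin{proof}[Proof of {\rm (2)}]
Let $W$ be a graded weak $\theta$-twisted module.
The modes $X(n)$, $n\in\frac12+\Z$, satisfy the Heisenberg relations.
By \cite[Theorem 1.7.3]{FLM}, $W=S\otimes\Omega$, where $S$ is the irreducible Fock space and $\Omega$ is the graded subspace killed by the positive modes.
By \eqref{ass}, $L(0)$ differs by a scalar from $\sum_i\sum_{n>0}X_i(-n)X_i(n)$, where $\{X_i\}$ is an orthonormal basis of $\h$.
Hence it acts on the factor $S$ only.
The relation $[X(n),Y(e^\alpha,z)]=(X,\alpha)z^nY(e^\alpha,z)$ gives $Y(e^\alpha,z)=E_\alpha(z)\otimes u_\alpha(z)$, where
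\[
E_\alpha(z)=(4z)^{-(\alpha,\alpha)/2}\exp\Big(\sum_{n>0}\frac{\alpha(-n)}{n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{\alpha(n)}{n}z^{-n}\Big).
\]
Commuting with $L(0)$ shows that $u_\alpha(z)=u_\alpha$ does not depend on $z$, and then $u_\alpha$ preserves degrees.

The product $E_\alpha(z_1)E_\beta(z_2)$ equals $\big((z_1^{1/2}-z_2^{1/2})/(z_1^{1/2}+z_2^{1/2})\big)^{(\alpha,\beta)}$ times the normally ordered product.
So the lowest terms in \eqref{ass} give $u_\alpha u_\beta=\pm u_{\alpha+\beta}$.
The change $z^{1/2}\mapsto-z^{1/2}$ turns $Y(a,z)$ into $Y(\theta a,z)$ and $E_\alpha$ into $E_{-\alpha}$, whence $u_{-\alpha}=\pm u_\alpha$.
Since $u_0=\id$, the $\pm u_\alpha$ form a finite group.
By Maschke's theorem each homogeneous subspace of $\Omega$ is a direct sum of irreducible representations $T$ of this group, and each $S\otimes T$ is an irreducible graded submodule of $W$.
\end{proof}

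From now on, $V$ and $\theta$ are as in Section \ref{prel} and are only assumed to satisfy \eqref{hyp}.

\section{The series $\Phi(a_1,\ldots,a_n)$}\label{series}
For pure vectors $a_1,\ldots,a_n$ we write $N_{ij}=N(a_i,a_j)$ and set
\[
\Phi(a_1,\ldots,a_n)=\prod_{i<j}(x_i-x_j)^{N_{ij}}\,Y(a_1,x_1)\cdots Y(a_n,x_n)\1 .
\]
The variable attached to $a_i$ is always $x_i$, and the one attached to $a$ is $x$.
By \eqref{loc}, $\Phi$ is invariant under permutations of the pairs $(a_i,x_i)$.
It has no negative powers of $x_n$, so it lies in $V[[x_1,\ldots,x_n]]$.
By definition,
\begin{equation}\label{one}
\Phi(a,a_1,\ldots,a_n)=\prod_i(x_i-x)^{N(a,a_i)}\,Y(a,x)\Phi(a_1,\ldots,a_n).
\end{equation}
Applying \eqref{ass} to each coefficient of $\Phi(a_3,\ldots,a_n)$, we get
\begin{equation}\label{two}
\Phi(a_1,\ldots,a_n)\big|_{x_1=x_2+y}=Q\,y^{N_{12}}\,Y(Y(a_1,y)a_2,x_2)\Phi(a_3,\ldots,a_n)
\end{equation}
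in $V((x_2))[[y,x_3,\ldots,x_n]]$, where $Q=\prod_{j\geq3}(x_2+y-x_j)^{N_{1j}}(x_2-x_j)^{N_{2j}}$.
For $a_1=a_2=h$ and $y=0$ this becomes
\begin{equation}\label{contract}
\Phi(h,h,a_3,\ldots,a_n)\big|_{x_1=x_2}=\prod_{j\geq3}(x_2-x_j)^{2N(h,a_j)}\,\Phi(a_3,\ldots,a_n).
\end{equation}

Put $z=1+x$ and $z_i=1+x_i$.
Through the binomial series, we regard the Laurent polynomials in $z_1^{1/2},\ldots,z_n^{1/2}$ as a subring of $\C[[x_1,\ldots,x_n]]$.
The operators
\[
D_i=z_i\frac{\partial}{\partial z_i}=(1+x_i)\frac{\partial}{\partial x_i}
\]
on $\C[[x_1,\ldots,x_n]]$ commute.
A simultaneous eigenvector with eigenvalues $r_i$ is a multiple of $z_1^{r_1}\cdots z_n^{r_n}$.
Similarly we regard
\[
R=\C[z^{1/2},z^{-1/2},(z-1)^{-1}]
\]
as a subring of $\C((x))$, and we denote by $\iota:R\to\C((z^{1/2}))$ the ring homomorphism given by expansion at $z=0$.
Let $R(p,q)$ be the space of functions in $\C[z,z^{-1},(z-1)^{-1}]$ with a pole of order at most $p$ at $0$ and at most $q$ at $\infty$.

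Let $(M,Y_M)$ be a $\Zpos$-graded weak $V^+$-module.
Its homogeneous subspaces may be infinite dimensional.
In this section we fix $w\in M(p)$ and $\phi\in M(q)^*$, the latter extended by zero to the other homogeneous subspaces.
Define $\mu\in V^*$ by
\begin{equation}\label{mu}
\mu(v)=\phi(Y_M(v,1)w)\quad(v\in V^+),\qquad\mu(V^-)=0.
\end{equation}

\begin{lemma}\label{even}
Let $c\in V^+$ be homogeneous and $v\in V$.
Then $z^{\wt c}\mu(Y(c,x)v)\in R(p,q)$.
If $v$ is even, then $\iota\,\mu(Y(c,x)v)=\phi(Y_M(v,1)Y_M(c,z)w)$.
\end{lemma}
\begin{proof}
We may assume that $v$ is even and homogeneous.
Put $N=N(c,v)$ and
\begin{align*}
G(z_1,z_2)&=(z_1-z_2)^N\phi(Y_M(c,z_1)Y_M(v,z_2)w)\\
&=(z_1-z_2)^N\phi(Y_M(v,z_2)Y_M(c,z_1)w).
\end{align*}
This series is homogeneous.
Since $M$ has no negative degrees, the exponents of $z_1$ are at most $q-\wt c+N$ by the first expression, and at least $-p-\wt c$ by the second.
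So $G$ is a Laurent polynomial, and \eqref{ass} gives $\mu(Y(c,x)v)=(z-1)^{-N}G(z,1)$.
Both assertions follow.
\end{proof}

\begin{lemma}\label{pair}
Suppose that $a_1$ and $a_2$ are both even or both odd.
Then $f=\mu(\Phi(a_1,\ldots,a_n))$ is annihilated by a polynomial in $D_1+D_2$ whose roots are distinct integers, all at least $N_{12}-p-\wt{a_1}-\wt{a_2}$.
\end{lemma}
\begin{proof}
Substitute $z_1=(1+s)z_2$, that is, $x_1=x_2+sz_2$.
This is an isomorphism from $\C[[x_1,\ldots,x_n]]$ to $\C[[s,x_2,\ldots,x_n]]$, and it carries $D_1+D_2$ to $z_2\partial/\partial z_2$.
Write $y^{N_{12}}Y(a_1,y)a_2=\sum_{k\geq0}c_ky^k$.
Each $c_k$ is even, of weight $k+\kappa$, where $\kappa=\wt{a_1}+\wt{a_2}-N_{12}$.
Putting $y=sz_2$ in \eqref{two}, we find
\[
z_2^{\kappa}f=Q\sum_{k\geq0}s^k\,z_2^{\wt{c_k}}\mu\big(Y(c_k,x_2)\Phi(a_3,\ldots,a_n)\big).
\]
Here $Q$ is a polynomial in $z_2,s,x_3,\ldots,x_n$.
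Let $e$ be its degree in $z_2$.

Take the coefficient of any monomial in $s,x_3,\ldots,x_n$.
By Lemma \ref{even} it lies in $R(p,q+e)$, as a function of $z_2$.
It has no pole at $z_2=1$, because the left side is a power series in $x_2$.
It is therefore a linear combination of the $z_2^j$ with $-p\leq j\leq q+e$.
This range is the same for all monomials, so $\prod_{j=-p}^{q+e}(D_1+D_2+\kappa-j)f=0$.
\end{proof}

By symmetry the lemma applies to any two of the $a_i$ of the same parity.
Inserting the vector $\1$ does not change $\Phi$, so we may also pair an even $a_i$ with $\1$.
We then see that $f$ is annihilated by a polynomial in $D_i$ whose roots are distinct integers, all at least $-p-\wt{a_i}$.

\begin{proposition}\label{key}
For any pure vectors $a_i$, the series $\mu(\Phi(a_1,\ldots,a_n))$ is a Laurent polynomial in the $z_i^{1/2}$.
The exponents of $z_i$ in it are at least $-p-\wt{a_i}-1$, and they are integers if $a_i$ is even.
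\end{proposition}
\begin{proof}
If all the vectors are even, this follows from the preceding remark.
Assume that one of them is odd.
Renumber the given vectors as $a_3,\ldots,a_n$, put $a_1=a_2=h$, and set
\[
f=\mu(\Phi(a_3,\ldots,a_n)),\qquad\tilde f=\mu(\Phi(h,h,a_3,\ldots,a_n)).
\]
Consider the commuting operators $D_i$ with $a_i$ even and $D_i+D_j$ with $a_i,a_j$ odd, $i\neq j$.
By Lemma \ref{pair}, $\tilde f$ is a finite sum of simultaneous eigenvectors for them, with integral eigenvalues obeying the stated lower bounds.
At least three of the $a_i$ are odd, and for any three such indices
\[
2D_i=(D_i+D_j)+(D_i+D_k)-(D_j+D_k).
\]
Hence each of these eigenvectors is a multiple of a monomial $z_1^{r_1}\cdots z_n^{r_n}$ with all $r_i\in\frac12\Z$, and with $r_i\in\Z$ for even $a_i$.

Put $K_j=N(h,a_j)$.
By \eqref{contract},
\begin{equation}\label{ftilde}
\tilde f\big|_{z_1=z_2}=f\prod_{j\geq3}(z_2-z_j)^{2K_j}.
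\end{equation}
The powers of $z_2$ are linearly independent over $\C[[x_3,\ldots,x_n]]$.
Comparing the coefficients of $z_2^0$ shows that $f$ is a Laurent polynomial in the $z_j^{1/2}$, with integral exponents for even $a_j$.

Finally suppose $f\neq0$, fix $i\geq3$, and let $r$ be the least exponent of $z_i$ in $f$.
The coefficient of $z_i^rz_2^{2K_i}$ on the right of \eqref{ftilde} is nonzero.
So $\tilde f$ contains a monomial with $r_i=r$ and $r_1+r_2=2K_i$.
If $a_i$ is even, then $r\geq-p-\wt{a_i}$.
If $a_i$ is odd, then
\[
2r+2K_i=(r_i+r_1)+(r_i+r_2)\geq2(K_i-p-\wt{a_i}-1).\qedhere
\]
\end{proof}

\section{Induced modules for $V$}\label{induced}
We keep the module $M$ and now let $w$ and $\phi$ vary.
By a \textit{family} we mean a collection $\lambda=(\lambda^\phi)$ of elements of $V^*$, indexed by all $\phi$ in the disjoint union of the spaces $M(q)^*$, $q\geq0$.

\begin{definition}
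A family $\lambda$ is \textit{tame} if one can attach a number $k_\lambda(a)$ to each pure vector $a$ so that the following holds.
For all $\phi$ and all pure $a_1,\ldots,a_n$, the series $\lambda^\phi(\Phi(a_1,\ldots,a_n))$ is a Laurent polynomial in the $z_i^{1/2}$, in which the exponents of $z_i$ are at least $-k_\lambda(a_i)$ and are integers if $a_i$ is even.
\end{definition}

The tame families form a vector space $\T$.
For $w\in M$ let $\lambda_w$ be the family whose $\phi$-component is given by \eqref{mu}.
Proposition \ref{key} says that $\lambda_w\in\T$, and that we may take
\begin{equation}\label{bound}
k_{\lambda_w}(a)=p+\wt a+1\qquad\text{for $w\in M(p)$.}
\end{equation}

Let $\lambda\in\T$ and let $a,v$ be pure.
Setting the variable of $v$ equal to zero in $\Phi(a,v)$ gives $x^{N(a,v)}Y(a,x)v$.
Hence $\lambda^\phi(Y(a,x)v)\in R$, and by linearity this holds for all $a,v\in V$.
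We define families $a(m)\lambda$ for $m\in\frac12\Z$ by
\[
(Y(a,z)\lambda)^\phi(v)=\sum_m(a(m)\lambda)^\phi(v)\,z^{-m-1}:=\iota\,\lambda^\phi(Y(a,x)v).
\]
Clearly $Y(\1,z)\lambda=\lambda$.
For pure $a$, the exponents of $z$ in $Y(a,z)\lambda$ are at least $-k_\lambda(a)$, and they are integers if $a$ is even.

\begin{lemma}\label{action}
The families $a(m)\lambda$ are tame, and $Y$ is an action of $V$ on $\T$.
\end{lemma}
\begin{proof}
Let $a$ be pure.
Apply $\lambda^\phi$ to \eqref{one}, and then $\iota$ to the coefficient of each monomial in $x_1,\ldots,x_n$.
This gives
\begin{equation}\label{insert}
\prod_i(z_i-z)^{N(a,a_i)}\,(Y(a,z)\lambda)^\phi(\Phi(a_1,\ldots,a_n))=\lambda^\phi(\Phi(a,a_1,\ldots,a_n))
\end{equation}
in $\C[[x_1,\ldots,x_n]]((z^{1/2}))$, the right side being read as a Laurent polynomial.
In this ring we can divide by the product, using $(z_i-z)^{-N}=\sum_{j\geq0}\binom{-N}{j}z_i^{-N-j}(-z)^j$.
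Only terms with $j\leq k_\lambda(a)-m-1$ contribute to the coefficient of $z^{-m-1}$.
Hence $a(m)\lambda$ is tame, with
\[
k_{a(m)\lambda}(b)=k_\lambda(b)+N(a,b)+k_\lambda(a)-m-1.
\]

Next let $a_1,a_2,v$ be pure.
Put $N=N_{12}$ and $P(z_1,z_2)=(z_1-1)^{N(a_1,v)}(z_2-1)^{N(a_2,v)}$.
Setting the variable of $v$ equal to zero in $\lambda^\phi(\Phi(a_1,a_2,v))$, we obtain a Laurent polynomial in $z_1^{1/2},z_2^{1/2}$, namely
\begin{equation}\label{g}
g(z_1,z_2)=P(z_1,z_2)\,\lambda^\phi\big((x_1-x_2)^NY(a_1,x_1)Y(a_2,x_2)v\big).
\end{equation}
Formula \eqref{insert}, for the vector $a_2$ and the list $(a_1,v)$, gives
\[
g=P\,(z_1-z_2)^N\,(Y(a_2,z_2)\lambda)^\phi(Y(a_1,x_1)v).
\]
Apply $\iota$ in the variable $z_1$ to the coefficient of each power of $z_2$.
Since $P$ is a unit of $\C[[z_1,z_2]]$, we get
\begin{equation}\label{H}
(z_1-z_2)^N\,(Y(a_1,z_1)Y(a_2,z_2)\lambda)^\phi(v)=P^{-1}g.
\end{equation}
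The right side is invariant under exchanging $(a_1,z_1)$ with $(a_2,z_2)$.
This proves \eqref{loc}.

Finally, \eqref{g} and the identity \eqref{ass} for $V$ itself give
\[
g(z_2+y,z_2)=P(z_2+y,z_2)\,y^N\lambda^\phi\big(Y(Y(a_1,y)a_2,x_2)v\big).
\]
Applying $\iota$ to the coefficient of each power of $y$, we find
\[
(P^{-1}g)(z_2+y,z_2)=y^N\big(Y(Y(a_1,y)a_2,z_2)\lambda\big)^\phi(v).
\]
In view of \eqref{H}, this is \eqref{ass}.
\end{proof}

For subspaces $A\subset V$ and $U\subset\T$, we write $A\cdot U$ for the span of all $a(m)u$ with $a\in A$, $u\in U$ and $m\in\frac12\Z$.

\begin{theorem}\label{embedding}
The map $w\mapsto\lambda_w$ identifies $M$ with a $V^+$-submodule of $\T$.
The space $W=V\cdot M$ is stable under all modes and has the following properties.

{\rm (1)} The action on $W$ is graded, by a grading which extends that of $M$.

{\rm (2)} $W=M\oplus V^-\cdot M$ as graded $V^+$-modules.

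{\rm (3)} $W=W^0\oplus W^1$, where $W^\epsilon$ is a graded weak $\theta^\epsilon$-twisted $V$-module.
Every subspace $U\subset W$ which is stable under all modes satisfies $U=(U\cap W^0)\oplus(U\cap W^1)$.
\end{theorem}
\begin{proof}
The map is injective because $\lambda_w^\phi(\1)=\phi(w)$.
Lemma \ref{even} gives $c(n)\lambda_w=\lambda_{c(n)w}$ for $c\in V^+$ and $n\in\Z$.
By Lemma \ref{product}, $W$ is stable under all modes and $V^-\cdot M$ is stable under those of $V^+$.

(1) Define an operator $d$ on families by
\[
(d\lambda)^\phi=\lambda^\phi\circ(q-L(0)-L(-1))\qquad\text{for $\phi\in M(q)^*$.}
\]
If $w\in M(p)$ and $v\in V^+$ is homogeneous, then $\phi(Y_M(v,z)w)=\lambda_w^\phi(v)z^{q-p-\wt v}$.
Differentiating at $z=1$ gives $d\lambda_w=p\lambda_w$.
On $V$ we have
\[
[L(0)+L(-1),Y(a,x)]=\Big(\wt a+z\frac{d}{dz}\Big)Y(a,x).
\]
So if $\lambda\in\T$ and $d\lambda=p\lambda$, then $d$ acts on $a(m)\lambda$ by $p+\wt a-m-1$.
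Thus the eigenspaces of $d$ grade $W$.
By \eqref{bound}, all degrees which occur are at least $-1$.

(2) The components of an element of $M$ vanish on $V^-$, and those of an element of $V^-\cdot M$ vanish on $V^+$.
Hence the sum is direct.

(3) Let $W^\epsilon$ be the graded subspace of $W$ killed by all $a(m)$ with $a$ odd and $m\notin\epsilon/2+\Z$.
Even vectors have only integral modes.
Therefore Lemma \ref{product} shows that their modes preserve $W^\epsilon$, and also that $a(m)b(n)=0$ when $a,b$ are odd and $m+n\notin\Z$.
The latter means that
\begin{equation}\label{sector}
b(n)W\subset W^\epsilon\qquad\text{for odd $b$ and $n\in\epsilon/2+\Z$.}
\end{equation}
So $W^\epsilon$ is stable under all modes, and it is a weak $\theta^\epsilon$-twisted module by Lemma \ref{axioms}.
Now take $a=b=h$ and $y=0$ in \eqref{ass}.
The constant term expresses any $\lambda\in W$ as a finite linear combination of vectors $h(m)h(n)\lambda$.
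This shows that $W^0\cap W^1=0$.
Together with \eqref{sector}, it gives the decomposition of every stable subspace $U$, including $W$.
\end{proof}

\section{Rationality of $V_L^+$}\label{rationality}
Complete reducibility now passes from $W$ to $M$.

\begin{theorem}\label{general}
Suppose that $V$ satisfies \eqref{hyp} and is rational and $\theta$-rational.
Then $V^+$ is rational.
\end{theorem}
\begin{proof}
Let $M$ be a $\Zpos$-graded weak $V^+$-module and $M^1$ a graded submodule.
Take $W$ as in Theorem \ref{embedding} and put $U=V\cdot M^1=M^1\oplus V^-\cdot M^1$.
By Lemma \ref{product}, $U$ is stable under all modes.
So it is the direct sum of a graded submodule of $W^0$ and a graded submodule of $W^1$.
Both $W^0$ and $W^1$ are completely reducible.
Hence there is a projection $\pi$ of $W$ onto $U$ which preserves degrees and commutes with all modes.
Let $\pi'$ be the projection of $W$ onto $M$ along $V^-\cdot M$.
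Then $\pi'\circ\pi$ restricts to a homomorphism $M\to M^1$ of graded $V^+$-modules which is the identity on $M^1$.
Thus $M$ is completely reducible.
\end{proof}

With Theorem \ref{lattice} (1) and (2) we obtain:

\begin{corollary}\label{rational}
$V_L^+$ is rational for every positive definite even lattice $L$.
\end{corollary}

\begin{remark}
If $M$ is irreducible, it projects injectively to some irreducible summand of $W^0$ or $W^1$.
So we also recover the result of \cite{DN} and \cite{AD} that every irreducible $V_L^+$-module occurs in an irreducible untwisted or $\theta$-twisted $V_L$-module.
\end{remark}

\section{$C_2$-cofiniteness of $V_L^+$}\label{cofinite}
Of Sections \ref{series}--\ref{rationality}, we need here only the identities \eqref{one}--\eqref{contract}.

\begin{proposition}\label{sixteen}
If $V$ satisfies \eqref{hyp}, then $C_{16}(V)\cap V^+\subset C_2(V^+)$.
\end{proposition}
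\begin{proof}
The left side is spanned by the vectors $a(-16)b$ with $a,b$ pure and of the same parity.
If they are even, then $a(-n)b\in C_2(V^+)$ for all $n\geq2$, by the $L(-1)$-derivative property.
For the odd case, fix $\ell\geq0$ and let $\nu\in V^*$ vanish on $V^-$, on $C_2(V^+)$ and on all $V_n$ with $n\neq\ell$.
Suppose that $\nu(a(-m-1)b)\neq0$ for some homogeneous odd $a,b$.
Then $m=\ell-\wt a-\wt b\leq\ell$, so we may choose $a,b$ with $m$ maximal.
As $C_2(V^+)$ is graded, it suffices to prove that $m\leq14$.

For pure vectors $a_i$, consider the rational function
\[
F(a_1,\ldots,a_n)=\nu(\Phi(a_1,\ldots,a_n))\Big/\prod_{i<j}(x_i-x_j)^{N_{ij}}.
\]
It is homogeneous of degree $\ell-\sum_i\wt{a_i}$.
It is invariant under a common translation of the variables, because $\sum_i\partial\Phi/\partial x_i=L(-1)\Phi$ and $\nu\circ L(-1)=0$.
For a set $I$ of indices, let $\deg_IF$ be the degree in $t$ of the rational function obtained by adding $t$ to each $x_i$ with $i\in I$.
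For every $v\in V$, the exponents in $\nu(Y(c,x)v)$ are at most $0$ if $c$ is even and at most $m$ if $c$ is odd.
Hence \eqref{one} and \eqref{two} give
\begin{equation}\label{growth}
\begin{gathered}
\deg_{\{i\}}F\leq0\ \text{ if $a_i$ is even},\qquad
\deg_{\{i\}}F\leq m\ \text{ if $a_i$ is odd},\\
\deg_{\{i,j\}}F\leq0\ \text{ if $i\neq j$ and $a_i,a_j$ are odd}.
\end{gathered}
\end{equation}

First let $n=3$, with one even and two odd vectors, and assume $F\neq0$.
The numerator is a binary form in $x_1-x_3$ and $x_2-x_3$.
So it is a product of linear forms, each involving at least two of the $x_i$.
Each linear factor of the denominator involves exactly two.
Therefore $2\deg F\leq\sum_i\deg_{\{i\}}F\leq2m$, that is, $\deg F\leq m$.

Now let $F=F(a_1,\ldots,a_4)$, where $(a_1,\ldots,a_4)$ is any ordering of $(h,h,a,b)$.
This function has degree $m-2$, and it is nonzero by \eqref{contract}.
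By \eqref{one} and \eqref{two}, its Laurent expansion along $x_1=x_2$ is
\[
F\big|_{x_1=x_2+y}=\sum_kF(a_1(k-1)a_2,a_3,a_4)\,y^{-k},
\]
where the coefficients are functions of $x_2,x_3,x_4$.
The coefficient of $y^{-k}$ has degree $m-2+k$, so it vanishes for $k>2$ by the previous paragraph.
The ordering was arbitrary, so
\[
G=F\prod_{i<j}(x_i-x_j)^2
\]
is a nonzero translation invariant polynomial, homogeneous of degree $m+10$.
Translating two of the variables affects four of the six differences, so \eqref{growth} gives $\deg_{\{i,j\}}G\leq8$ for $i\neq j$.
Hence $G(t_2+t_3,\,t_1+t_3,\,t_1+t_2,\,0)$ is a nonzero polynomial of total degree $m+10$ and of degree at most $8$ in each $t_i$.
Thus $m+10\leq24$.
\end{proof}

The proposition gives $\dim V^+/C_2(V^+)\leq\dim V/C_{16}(V)$, which is finite for $V=V_L$ by Theorem \ref{lattice} (3).
Together with Corollary \ref{rational}, this proves the main theorem.

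\begin{theorem}
For every positive definite even lattice $L$, the fixed point subalgebra $V_L^+$ is both rational and $C_2$-cofinite.
\end{theorem}

\end{document}
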